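\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\lk}{lk}

\title{Counting vertex decomposable spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of vertex decomposable simplicial $d$-spheres with $n$ vertices, for fixed $d$. Read backwards, a vertex decomposition of a $3$-sphere is a sequence of \emph{flarbs}, the operation that models insertions into Voronoi diagrams. Using a capped potential function, we show that such a sequence carries $O(\sqrt n)$ bits of information per flarb, and we give a matching construction. Hence there are $2^{\Theta(n^{3/2})}$ vertex decomposable $3$-spheres, compared with $2^{\Theta(n^2)}$ shellable ones.

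We then determine the exponent in every higher dimension. For $d\ge4$, the logarithm of the number of vertex decomposable $d$-spheres is $\Omega(n^{\lfloor d/3\rfloor+1})$ and $O(n^{\lfloor d/3\rfloor+1}\log n)$, whereas for shellable spheres it is $\Theta(n^{\lceil d/2\rceil})$. In particular, almost no shellable $d$-sphere is vertex decomposable when $d=3$, $d=5$ or $d\ge7$. The upper bound extends to $k$-decomposable spheres.
\end{abstract}

\section{Introduction}

Let $\Delta$ be a simplicial sphere of dimension $d$ with $n$ vertices. Many arguments about $\Delta$ proceed by taking it apart in small pieces. A \emph{shelling} does so facet by facet. A \emph{vertex decomposition} does so vertex by vertex, and requires that the link of each removed vertex can be taken apart in the same manner. Provan and Billera~\cite{PB} introduced vertex decompositions and showed that they yield both a shelling and the Hirsch bound on the diameter. They also defined $k$-decomposability, which runs from vertex decomposability ($k=0$) to shellability ($k=d$).

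Shellable spheres are abundant. There are only $2^{\Theta(n\log n)}$ simplicial polytopes of a fixed dimension with $n$ labeled vertices~\cite{GP,Alon}, but Kalai~\cite{Kalai} constructed $2^{\Omega(n^{\lfloor d/2\rfloor})}$ \emph{squeezed} $d$-spheres, and Lee~\cite{Lee} shelled them. In odd dimensions, after work of Pfeifle and Ziegler~\cite{PZ}, Nevo, Santos and Wilson~\cite{NSW} constructed $2^{\Omega(n^{\lceil d/2\rceil})}$ spheres. Yang~\cite{Yang} shelled one of their families and, using an upper bound of Benedetti and Ziegler~\cite{BZ}, concluded that the number of shellable $d$-spheres is $2^{\Theta(n^{\lceil d/2\rceil})}$ for all $d\ge3$.

Much less is known at the other end of the hierarchy. All $3$-spheres with at most eight vertices are vertex decomposable, as are all but seven of those with nine~\cite{Lutz}. There are polytopes that are not vertex decomposable~\cite{KK}, or that fail weaker forms of decomposability~\cite{DK,HKP}, and knots and links in the graph of a $3$-sphere give further obstructions~\cite{BM}. These results exclude particular spheres without showing how many remain. We know of no earlier upper bound on the number of vertex decomposable spheres that improves on the bound for shellable ones, and of no lower bound beyond $2^{\Omega(n\log n)}$. This paper finds the correct exponent in every dimension.

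\subsection*{Flarbs}
Our starting point comes from computational geometry. When a site is added to a planar Voronoi diagram, a disc of the Delaunay triangulation is replaced by the cone over its boundary. On the dual graph, this operation is called a \emph{flarb}~\cite{Aronov,ABIL}. One flarb can change a linear number of edges. Nevertheless, Allen, Barba, Iacono and Langerman~\cite{ABIL} proved that an amortized $O(\sqrt n)$ edge insertions and removals suffice, and that this is tight. Their idea is to give each cell a potential equal to its size, \emph{capped} at $\sqrt n$. Small cells pay for the edges they lose, large cells are few, and a new cell brings little potential with it.

The boundary of a $3$-ball changes in exactly the same way when a vertex is added to the ball. We turn the capped potential from a bound on the cost of these changes into a bound on their information content.

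\subsection*{Results}
Let $V(d,n)$ be the number of vertex decomposable $d$-spheres with vertex set $[n]$. Throughout, $d$ is fixed and $n$ tends to infinity. We show that
\[
V(3,n)=2^{\Theta(n^{3/2})},
\qquad\text{and}\qquad
2^{\Omega(n^{\lfloor d/3\rfloor+1})}\le V(d,n)\le 2^{O(n^{\lfloor d/3\rfloor+1}\log n)}\quad\text{for all } d\ge4 .
\]
Dividing by $n!$ shows that the same bounds hold for isomorphism classes. The exponents of $n$ compare as follows.
\[
\begin{array}{l|cccccccc}
d&3&4&5&6&7&8&9&10\\\hline
\text{vertex decomposable}&3/2&2&2&3&3&3&4&4\\
\text{shellable}&2&2&3&3&4&4&5&5
\end{array}
\]
For $d=4$ and $d=6$, the bound for shellable spheres removes the factor $\log n$. For $d=5$ and $d\ge7$ we do not know whether this factor is needed.

More generally, we prove that there are at most $2^{O(n^M\log n)}$ $k$-decomposable $d$-spheres, where $M=\lceil(d+1+k)/3\rceil$. We do not claim that this is tight for $k\ge1$. Comparison with the counts quoted above gives the following, where ``almost no'' refers to a fraction tending to zero.
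\begin{itemize}
\item Almost no shellable $d$-sphere is vertex decomposable if $d=3$, $d=5$ or $d\ge7$.
\item Almost no shellable $d$-sphere is $k$-decomposable if $0\le k\le d/2-4$.
\item In every odd dimension $d\ge3$, almost none of the spheres of Nevo, Santos and Wilson studied in~\cite{Yang} is vertex decomposable. The same holds for Kalai's squeezed spheres if $d=8$ or $d\ge10$.
\end{itemize}

\subsection*{Outline}
Vertex decomposable $3$-spheres correspond to sequences of flarbs (Section~\ref{sec:flarb}). To describe a flarb, it is enough to say which of the edges met while exploring its disc are removed. The capped potential shows that edges at small vertices are seldom removed, and planarity shows that edges at large vertices seldom survive. The answers are therefore predictable and can be compressed (Section~\ref{sec:upper3}). Section~\ref{sec:lower3} gives the matching construction. In higher dimensions we undo the flarbs instead, and find that the top third of a decomposition, together with a few facets, determines the sphere (Section~\ref{sec:upper}). Section~\ref{sec:lower} shows that this much information is needed.

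\section{Decompositions and flarbs}\label{sec:flarb}

In this section we fix our notation and translate the three-dimensional problem into one about triangulations of the $2$-sphere.

All complexes are pure, and we identify a complex with its set of facets, which may be empty. A \emph{ridge} is a face with one vertex fewer than a facet, and $\partial K$ is the set of ridges lying in exactly one facet of $K$. Juxtaposition denotes the join: $KL=\{F\cup G:F\in K,\ G\in L\}$, where a single set or vertex is read as a complex with one facet. For a nonempty face $\tau$, let $\lk\tau=\{F\setminus\tau:\tau\subseteq F\in K\}$, and let $K-\tau$ be the set of facets not containing $\tau$. We call $\tau$ \emph{covered} if, for every facet $F\supseteq\tau$ and every $x\in\tau$, the ridge $F-x$ lies in a facet of $K-\tau$. In other words, deleting $\tau$ leaves a pure complex of the same dimension.

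\begin{definition}
A complex $K$ is \emph{$k$-decomposable} if it has at most one facet, or if it has a covered face $\tau$ with $|\tau|\le k+1$ such that $\lk\tau$ and $K-\tau$ are $k$-decomposable. A $0$-decomposable complex is \emph{vertex decomposable}, or VD.
\end{definition}

To \emph{shed} a vertex $v$ is to check that it is covered and that its link is VD, and then to pass to $K-v$. If $v$ lies in no facet, there is nothing to check.

We use the following results of~\cite{PB}. Every $k$-decomposable complex is shellable. Joins and stellar subdivisions of VD complexes are VD. Boundaries of simplices are VD, and so are all balls and spheres of dimension at most two. It follows that \emph{any set of facets of the boundary of a simplex is VD}, being the join of a simplex with the boundary of a simplex. We also use that a nonempty shellable proper subset of the facets of a sphere is a PL ball~\cite{DanK}.

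\begin{definition}
Let $\Sigma$ be a simplicial $2$-sphere, let $D\subset\Sigma$ be a disc, and let $v$ be a new vertex. The \emph{flarb} on $D$ produces the sphere $(\Sigma\setminus D)\cup v\,\partial D$. The interior edges of $D$ are \emph{removed} and the edges of $\partial D$ \emph{survive}. A \emph{flarb sequence} consists of discs $D_5,\dots,D_{n-1}$ with $D_t\subset\Sigma_{t-1}$. Here $\Sigma_4$ is the boundary of the tetrahedron $[4]$, and $\Sigma_t$ is produced by the flarb on $D_t$ with new vertex $t$.
\end{definition}

\begin{lemma}\label{lem:corr}
If $f(n)$ is the number of flarb sequences, then $f(n)\le V(3,n)\le n!\,f(n)$.
\end{lemma}
\begin{proof}
Given a flarb sequence, let $B_4$ be the tetrahedron $[4]$ and let $B_t=B_{t-1}\cup tD_t$. Inductively, $B_t$ is a ball with boundary $\Sigma_t$, so $\Delta=B_{n-1}\cup n\Sigma_{n-1}$ is a $3$-sphere. We can shed $n,n-1,\dots,5$ in turn, since each link is a $2$-sphere or a disc in the boundary of what remains. The sphere determines $D_t$ through the facets whose largest vertex is $t$. This proves the first inequality.

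Conversely, let $\Delta$ be a VD $3$-sphere. Shedding a vertex removes no other vertex, so after renaming we can shed $n,n-1,\dots,5$. Let $B_t$ be the complex that remains on $[t]$. For $t<n$ it is shellable, and hence a ball. For $5\le t<n$, the vertex $t$ lies on the boundary of $B_t$, since otherwise $B_{t-1}$ would have nonzero second homology. Its link $D_t$ in $B_t$ is thus a disc. Each triangle of $D_t$ lies in one tetrahedron with $t$ and, as $t$ is covered, in exactly one tetrahedron of $B_{t-1}$. So $D_t\subset\partial B_{t-1}$, the discs form a flarb sequence, and $\Delta$ is the sphere built from it above.
\end{proof}

\section{The upper bound in dimension three}\label{sec:upper3}

In this section we bound the number of flarb sequences. We adapt the potential of~\cite{ABIL} in two ways. Each edge is counted at only one endpoint, so that the potential of a vertex never grows. We also use all caps at once, which saves a logarithmic factor.

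\subsection{How many edges are removed, and how many survive?}

Fix a flarb sequence. The \emph{owner} of an edge is its larger endpoint. Let $b_t(v)$ be the number of edges of $\Sigma_t$ owned by $v$, which is zero if $v$ is not in $\Sigma_t$. The \emph{weight} of an edge of $D_t$ with owner $v$ is $b_{t-1}(v)$.

\begin{definition}
For an integer $s\ge1$, the \emph{potential with cap $s$} is $\Phi_s(t)=\sum_v\min\{b_t(v),s\}$.
\end{definition}

\begin{lemma}\label{lem:removed}
Over the whole sequence, at most $sn$ edges of weight at most $s$ are removed.
\end{lemma}
\begin{proof}
Every edge created by the flarb on $D_t$ is owned by $t$. Hence, for $v<t$, the difference $b_{t-1}(v)-b_t(v)$ is the number of removed edges owned by $v$. If $\rho_t$ edges of weight at most $s$ are removed in this flarb, then $\Phi_s(t)\le\Phi_s(t-1)+s-\rho_t$. The bound follows from $\Phi_s(4)\le4s$ and $\Phi_s(n-1)\ge0$.
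\end{proof}

\begin{lemma}\label{lem:survive}
There are at most $6n^2/s$ pairs $(t,e)$ such that $e$ is an edge of $\partial D_t$ of weight at least $s$.
\end{lemma}
\begin{proof}
The sphere $\Sigma_{t-1}$ has at most $3n$ edges, so at most $3n/s$ vertices own $s$ or more of them. Each of these vertices lies on at most two edges of the cycle $\partial D_t$.
\end{proof}

\subsection{Encoding a flarb sequence}

\begin{theorem}\label{thm:upper3}
It holds that $V(3,n)\le2^{O(n^{3/2})}$.
\end{theorem}
\begin{proof}
We encode a flarb sequence by one triangle of each disc and by binary strings $w_i$ for $0\le i\le\log_2n$. The discs are processed in order. To process $D_t$, mark its chosen triangle. Then repeatedly take the lexicographically first edge of a marked triangle that has not yet been examined for this disc. Let $i$ be such that its weight lies in $[2^i,2^{i+1})$. If the edge is removed, append $1$ to $w_i$ and mark both triangles of $\Sigma_{t-1}$ containing it. If it survives, append $0$ to $w_i$. Since $D_t$ is connected through its interior edges, this marks exactly the triangles of $D_t$ and examines each edge of $D_t$ once.

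A decoder who knows $\Sigma_{t-1}$ knows all weights, and hence knows which string holds the next answer. The code therefore determines the sequence, even if extra bits are appended to the strings.

By Lemmas~\ref{lem:removed} and~\ref{lem:survive}, we can pad $w_i$ to have exactly $P_i=2^{i+1}n$ ones and $Q_i=\lfloor6n^2/2^i\rfloor$ zeros. Let $m_i=\min\{P_i,Q_i\}$ and $\lambda_i=|i-\frac12\log_2n|$. Then $m_i=\Theta(n^{3/2}2^{-\lambda_i})$ and $(P_i+Q_i)/m_i=O(4^{\lambda_i})$, so
\[
\log_2\binom{P_i+Q_i}{P_i}\le m_i\log_2\frac{e(P_i+Q_i)}{m_i}=O\bigl(n^{3/2}(1+\lambda_i)2^{-\lambda_i}\bigr).
\]
These terms sum to $O(n^{3/2})$. The chosen triangles contribute a factor of at most $n^{3n}$, and Lemma~\ref{lem:corr} completes the proof.
\end{proof}

\section{The lower bound in dimension three}\label{sec:lower3}

The expensive flarbs of~\cite{ABIL} take a little from each of about $\sqrt n$ cells of size about $\sqrt n$. We follow this pattern, but let each flarb choose freely which cells to take from.

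If $P$ is a path in the link of a vertex $q$, we call the disc $qP$ a \emph{fan}. Note that if a path $P$ lies in $\partial D$, then the flarb on $D$ with new vertex $v$ creates the fan $vP$.

\begin{theorem}\label{thm:lower3}
It holds that $V(3,n)\ge2^{\Omega(n^{3/2})}$.
\end{theorem}
\begin{proof}
Let $r=\lfloor\sqrt n/2\rfloor$ and $N=r(r+1)$. Name the first four vertices $q,x,a_0,a_1$. For $1\le i<N$, perform the flarb on the triangle $qxa_i$ and call the new vertex $a_{i+1}$. This produces a fan $qA$, where $A$ is the path $a_0\dots a_N$. Cut $A$ into consecutive subpaths $A_1,\dots,A_r$ of $r+1$ edges each. We describe a \emph{round} of $2r+1$ flarbs that starts and ends with a fan over $A$.

First, for each $j$, perform the flarb on $qA_j$ and call the new vertex $w_j$. For $\ell\in\{0,\dots,r\}^r$, let $P(\ell)$ be the path that, for $j=1,\dots,r$, follows the first $\ell_j$ edges of $A_j$ and then passes through $w_j$ to the last vertex of $A_j$. Say that the sphere is \emph{in state $\ell$} if it contains a fan $q'P(\ell)$ and, for each $j$, the fan of $w_j$ over the remaining $r+1-\ell_j$ edges of $A_j$. The sphere is now in state $0$.

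Next, do the following $r$ times. Choose any $\delta\in\{0,1\}^r$, and let $D$ consist of $q'P(\ell)$ and, for each $j$ with $\delta_j=1$, the first triangle of the fan of $w_j$. Since $\ell_j<r$, each added triangle is attached along one edge of $P(\ell)$ and brings a vertex of its own. So $D$ is a disc whose boundary contains $P(\ell+\delta)$, and the flarb on $D$ leads to state $\ell+\delta$.

Finally, let $D$ consist of $q'P(\ell)$ and all that remains of the fans of the $w_j$. Each of these fans meets the rest of $D$ in the two edges of $P(\ell)$ at $w_j$. So $D$ is a disc whose boundary contains $A$, and the flarb on $D$ restores a fan over $A$.

A round can be played in $2^{r^2}$ ways, and there is room for $\Omega(\sqrt n)$ rounds. Any leftover vertices are added by flarbs on single triangles. Now apply Lemma~\ref{lem:corr}.
\end{proof}

\section{The upper bound in higher dimensions}\label{sec:upper}

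In any dimension, shedding a vertex of a ball undoes a flarb on its boundary. The boundary of the link of that vertex can be read from the boundary of the ball, and the same holds inside the link. After enough such steps, the link is nearly determined by its boundary. This is akin to the uniqueness of stacked triangulations~\cite{McMullen,BD,MN}, but we give a direct argument that also tolerates exceptional facets.

Recall that an order of the facets is a \emph{shelling} if each facet $F$ has a subset $R(F)$ with the following property: a subset of $F$ lies in no earlier facet if and only if it contains $R(F)$. The sets $R(F)$ are distinct, so the number $h_i$ of facets with $|R(F)|=i$ is at most $\binom ni$. For a $d$-sphere, the Dehn--Sommerville relations state that $h_i=h_{d+1-i}$; see~\cite[Chapter~8]{Ziegler}.

\subsection{Blocks}

We cut a shelling into nonempty intervals, called \emph{blocks}. The \emph{label} of a block is $R(F)$, where $F$ is its first facet.

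\begin{lemma}\label{lem:blocks}
Let $K$ be a nonempty $k$-decomposable complex and let $c$ be an integer. Then $K$ has a shelling cut into blocks such that, for each block with label $\sigma$,
\begin{enumerate}
\item $\sigma\subseteq R(F)$ for every facet $F$ of the block,
\item $|\sigma|\le\max\{c+k,0\}$, and
\item $|\sigma|\ge c$, unless the block is a single facet.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of facets. If $c\le0$ or $K$ has one facet, take any shelling as a single block, with label $\emptyset$. Otherwise, let $\tau$ be as in the definition of $k$-decomposability. List the blocks of $K-\tau$ for the parameter $c$. Then list the blocks of $\lk\tau$ for the parameter $c-|\tau|$, with $\tau$ added to every facet. Because $\tau$ is covered, this is a shelling with $R(\tau\cup G)=\tau\cup R(G)$ for $G\in\lk\tau$. Properties 1 and 3 are inherited. The labels that come from the link have size at most $\max\{c+k,|\tau|\}=c+k$.
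\end{proof}

\subsection{The record of a sphere}

Let $M=\lceil(d+1+k)/3\rceil$. For each $k$-decomposable $d$-sphere on $[n]$, fix a shelling and blocks as in Lemma~\ref{lem:blocks} with $c=M-k$. Call a facet $F$ \emph{late} if $|F\setminus R(F)|\le M$. The \emph{record} of the sphere consists of the ordered list of labels, the first facet of each block, and the set of late facets.

\begin{lemma}\label{lem:record}
Two spheres $\Delta$ and $\Delta'$ with the same record are equal.
\end{lemma}
\begin{proof}
Suppose that the symmetric difference $Z=\Delta\mathbin{\triangle}\Delta'$ is nonempty. Every ridge lies in an even number of members of $Z$. The facets named in the record belong to both spheres. Hence a member of $Z$ is neither late nor the first of a block in the sphere that contains it.

Every facet contains the label of its own block and no later label. Let $\sigma$ be the last label contained in a member of $Z$. Then every member of $Z$ containing $\sigma$ lies in the block labeled $\sigma$ of its own sphere. Such a block is not a single facet, so $|\sigma|\ge M-k$.

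By symmetry, assume that some member of $Z\cap\Delta$ contains $\sigma$, and let $F$ be the last one. As $\sigma\subseteq R(F)$, no other member of $Z\cap\Delta$ contains $R(F)$. Since $F$ is not late, some ridge of $F$ contains $R(F)$. That ridge lies in a second member of $Z$, which must belong to $\Delta'$. Let $G$ be the last member of $Z\cap\Delta'$ containing $R(F)$, and set
\[
T=R(F)\cup R'(G)\subseteq G,
\]
where $R'$ refers to the shelling of $\Delta'$. No member of $Z$ other than $F$ and $G$ contains $T$.

Both $R(F)$ and $R'(G)$ contain $\sigma$, and both have at most $d-M$ vertices because $F$ and $G$ are not late. Therefore
\[
|T|\le2(d-M)-(M-k)\le d-1 ,
\]
and there are two vertices $x,y\in G\setminus T$. Each of the ridges $G-x$ and $G-y$ lies in a second member of $Z$, which can only be $F$. Thus $F=G$, although $F\notin\Delta'$ and $G\in\Delta'$.
\end{proof}

\begin{theorem}\label{thm:upper}
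There are at most $2^{O(n^M\log n)}$ $k$-decomposable $d$-spheres on $[n]$, where $M=\lceil(d+1+k)/3\rceil$.
\end{theorem}
\begin{proof}
The labels are distinct sets of size at most $M$, so there are $O(n^M)$ blocks. The number of late facets is $\sum_{i\ge d+1-M}h_i=\sum_{i\le M}h_i=O(n^M)$. A record thus takes $O(n^M\log n)$ bits, and Lemma~\ref{lem:record} applies.
\end{proof}

For $k=0$ we have $M=\lfloor d/3\rfloor+1$.

\section{The lower bound in higher dimensions}\label{sec:lower}

In this section we construct enough VD spheres to match Theorem~\ref{thm:upper}. Like Kalai's spheres~\cite{Kalai}, they are boundaries of balls inside a fixed sphere, and as in~\cite{NSW} the fixed sphere is built from joins. Our main step raises the dimension by three and multiplies the logarithm of the count by $\Theta(n)$. A separate family in dimension six starts the induction for multiples of three.

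\subsection{Good regions}

Let $K$ be a VD sphere. We allow $K=\{\emptyset\}$, which has one facet and no ridges. A \emph{region} is a set of facets of $K$. The following complexes arise as links when the boundary of a region is decomposed.

\begin{definition}
Let $W$ be a finite set of vertices outside $K$, and let $I$ and $I_w$, for $w\in W$, be regions. Define
\[
Y\bigl(I,(I_w)_{w\in W}\bigr)=W\,\partial I\ \cup\ \bigcup_{w\in W}(W-w)\,(I\mathbin{\triangle}I_w).
\]
If $W$ is the disjoint union of $U$ and $B$, write $W_U=\{W-u:u\in U\}$ and $W_B=\{W-b:b\in B\}$. The case where $I_u=K$ for $u\in U$ and $I_b=\emptyset$ for $b\in B$ is denoted by
\[
\Omega(I;U,B)=W\,\partial I\ \cup\ W_B\,I\ \cup\ W_U\,(K\setminus I).
\]
The region $I$ is \emph{good} if $I$ is VD and $\Omega(I;U,B)$ is VD for all $U$ and $B$.
\end{definition}

Note that $\Omega(I;\emptyset,\emptyset)=\partial I$, and that $W_U$ and $W_B$ are VD. In particular, both regions of the sphere $\{\emptyset\}$ are good.

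\subsection{Adding three dimensions}

Take a cycle with vertices $x,f_m,g_m,f_{m-1},g_{m-1},\dots,f_0,g_0$ in this order. The edges $f_ig_i$ with $i\ge1$ are its \emph{bases}, and the other edges are \emph{spacers}. Suspend the cycle with apexes $z$ and $z'$, and for each $i\in[m]$ subdivide the triangle $z'f_ig_i$ with a new vertex $y_i$. The result is a $2$-sphere $G$. Its triangles are \emph{inner} if they contain $z$ and \emph{outer} if they contain $z'$. The remaining ones are the triangles $f_ig_iy_i$.

\begin{lemma}\label{lem:ears}
If $I_1,\dots,I_m$ are good regions of $K$, then
\[
J=\bigcup_{T\text{ inner}}TK\ \cup\ \bigcup_{i=1}^m f_ig_iy_i\,I_i
\]
is a good region of the VD sphere $GK$.
\end{lemma}
\begin{proof}
In $J$, the vertex $y_i$ has link $f_ig_iI_i$ and is covered by the facets $zf_ig_iK$. Shedding all the $y_i$ leaves the join of $z$, the cycle and $K$. So $J$ is VD.

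Now fix $U$ and $B$, and let $\Theta=(\{W\}\cup zW_B\cup z'W_U)K$. This complex is VD, as we see by shedding $z$ and $z'$ in the first factor. The facets of $\Omega(J;U,B)$ are those of $e\Theta$ for each spacer $e$, together with the following for each $i\in[m]$:
\begin{gather*}
zf_ig_iW_BK,\qquad z'f_iy_iW_UK,\qquad z'g_iy_iW_UK,\qquad f_ig_iy_i\,\Omega(I_i;U,B),\\
f_ig_iW(K\setminus I_i),\qquad f_iy_iWI_i,\qquad g_iy_iWI_i .
\end{gather*}
For $i\ge1$, every facet of $f_i\Theta$ lies in a facet of this list with the same index $i$. The facets of $f_0\Theta$ and $g_0\Theta$ lie in those of $f_0g_0\Theta$. We first shed $x$, whose link $f_m\Theta\cup g_0\Theta$ is a suspension of $\Theta$. It is covered by what we just observed. Then, for $i=m,\dots,1$, we shed $f_i$, $y_i$ and $g_i$ as follows.

\emph{The vertex $f_i$.} Its link is
\[
zg_iW_BK\ \cup\ z'y_iW_UK\ \cup\ \Omega\bigl(I_i;U\cup\{y_i\},B\cup\{g_i\}\bigr),
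\]
where the last term equals $g_iy_i\Omega(I_i;U,B)\cup g_iW(K\setminus I_i)\cup y_iWI_i$. In this link we can shed $z$. Indeed, its link $g_iW_BK$ is VD, and a facet $g_i(W-b)F$ of that link lies in $g_iy_i(W-b)F$ if $F\in I_i$ and in $g_iWF$ otherwise. Likewise we can shed $z'$, using $g_iy_i(W-u)F$ if $F\notin I_i$ and $y_iWF$ otherwise. What remains is VD because $I_i$ is good.

It remains to check that $f_i$ is covered. The facets $zg_iW_BK$ and $g_iW(K\setminus I_i)$ of its link lie in facets of $g_if_{i-1}\Theta$. The facets $z'y_iW_UK$ and $g_iy_iW_U(K\setminus I_i)$ lie in facets of $z'g_iy_iW_UK$. All the others lie in facets of $g_iy_iWI_i$.

\emph{The vertex $y_i$.} Its link is $g_iX$, where $X=z'W_UK\cup WI_i$, and it is covered by $g_if_{i-1}\Theta$. We show that $X$ is VD by induction on $|U|$. If $U=\emptyset$, then $X=WI_i$. Otherwise, any $u\in U$ is covered by $X-u=z'(W-u)K$, which is VD, and the link of $u$ has the form of $X$ with $U-u$ in place of $U$.

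\emph{The vertex $g_i$.} Its link is $f_{i-1}\Theta$, and it is covered by the observation following the list.

At the end only $f_0g_0\Theta$ remains, and it is VD.
\end{proof}

\subsection{Sweeping a cycle}

Let $m\ge8$, and let $C$ be the cycle with edges $e_a=p_{a-1}p_a$ for $a\in[m]$, where $p_m=p_0$. For a region $I$ of $CK$, its \emph{slices} are the regions $I^a=\{F\in K:e_a\cup F\in I\}$. Call $I$ \emph{monotone} if
\[
I^1=I^2\supseteq I^3\supseteq\dots\supseteq I^{m-1}=I^m .
\]
For $Y=Y(I,(I_w))$, let $Y^a=Y(I^a,(I_w^a))$. Let $Y^{a,a'}$ be obtained in the same way after adding to $W$ one more vertex $p$, with region $I^{a'}$. Thus $Y^{a,a'}=pY^a\cup W(I^a\mathbin{\triangle}I^{a'})$.

\begin{lemma}\label{lem:sweep}
Suppose that $I$ and all $I_w$ are monotone and that all $Y^a$ are VD. Then $Y$ is VD in each of the following cases.
\begin{enumerate}
\item Each $I_w$ is empty or contains $I$, and $Y^{a,a'}$ is VD whenever $a\le a'$.
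\item Each $I_w$ is all of $CK$ or is contained in $I$, and $Y^{a,a'}$ is VD whenever $a\ge a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Complementing all regions does not change $Y$. Doing so and reversing the cycle turns the second case into the first, so we consider only the first. We have
\[
Y=\bigcup_{a=1}^m e_aY^a\ \cup\ \bigcup_{a=1}^{m-1}p_aW(I^a\setminus I^{a+1})\ \cup\ p_0W(I^1\setminus I^m).
\]
We claim that for $c\le a$, each facet of $Y^a$ either is a facet of $Y^c$ or lies in $WF$ for some $F\in I^c\setminus I^a$. Consider first a facet $W\rho$, where the ridge $\rho$ separates a facet of $I^a$ from a facet $F\notin I^a$. Then either $\rho\in\partial I^c$ or $F\in I^c\setminus I^a$. Next consider a facet $(W-w)F$. If $I_w$ is empty, then $F\in I^a\subseteq I^c$. If $I_w\supseteq I$, then $F\in I_w^a\setminus I^a$, so $F$ lies in $I_w^c\setminus I^c$ or in $I^c\setminus I^a$. This proves the claim.

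Shed $p_{m-1}$. Its link is the suspension $p_{m-2}Y^{m-1}\cup p_0Y^m$, and it is covered by the claim with $c=m-2$ and $c=1$. Then shed $p_a$ for $a=m-2,\dots,2$. Its link is
\[
p_{a-1}Y^a\cup W(I^a\setminus I^{a+1})=Y^{a,a+1}.
\]
The first part is covered by the claim with $c=a-1$, and the second by $p_0W(I^1\setminus I^m)$. What remains is $p_0p_1Y^1\cup p_0W(I^1\setminus I^m)$, which is a cone over $Y^{1,m}$.
\end{proof}

\subsection{The join of four cycles}

We identify the facets of a join of $j$ copies of $C$ with the \emph{cells} of the grid $[m]^j$. For $j\in\{2,3,4\}$, a region $I$ is \emph{admissible} if it is a down-set of the grid, it is monotone in each of the first $j-2$ coordinates, and
\[
[m]^{j-2}\times[m-2]\times[2]\ \subseteq\ I\ \subseteq\ [m]^{j-2}\times[m-2]^2 .
\]
For $j\ge3$, the slices of an admissible region in the first coordinate are admissible. We will sweep the first two cycles with Lemma~\ref{lem:sweep}, and then shed the last two by walking along the boundary of $I$. The links met in this walk have the following form.

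\begin{observation}\label{obs:path}
Let $r_0\dots r_\ell$ be a path with $\ell\ge1$, and for each $w\in W$ let $P_w$ be the edge set of a possibly empty initial segment. Then $Wr_0\cup Wr_\ell\cup\bigcup_w(W-w)P_w$ is VD.
\end{observation}
\begin{proof}
Shed $r_\ell,\dots,r_1$. The link of $r_i$ is a set of facets of the boundary of the simplex $Wr_{i-1}$. Its facet $W$, if present, lies in $Wr_0$. A facet $(W-w)r_{i-1}$ is covered using the previous edge of $P_w$ if $i\ge2$, and by $Wr_0$ if $i=1$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $I\subseteq[m]^2$ be admissible. Suppose that each $I_w$ is admissible, empty or all of $[m]^2$, and that it contains $I$ or is contained in $I$. Then $Y(I,(I_w))$ is VD.
\end{lemma}
\begin{proof}
Write the cell in column $a$ and row $b$ as $(a,b)=p_{a-1}p_aq_{b-1}q_b$. A nonempty row of $I$ with last cell $(a,b)$ contributes the \emph{row facets} $Wp_0q_{b-1}q_b$ and $Wp_aq_{b-1}q_b$. A nonempty column with last cell $(a,b)$ contributes the \emph{column facets} $Wp_{a-1}p_aq_0$ and $Wp_{a-1}p_aq_b$. All other facets are \emph{cell facets} $(W-w)F$ with $F\in I\mathbin{\triangle}I_w$.

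First shed $p_{m-1}$. Its link is the join of the two points $p_{m-2}$ and $p_0$, the second cycle, and $\{W-w:I_w=[m]^2\}$. A facet $(W-w)p_{m-2}q_{b-1}q_b$ of the link lies in a row facet if $(m-2,b)\in I$, and in a cell facet otherwise. The same holds for $p_0$, using the cell $(1,b)$.

Say that we are in \emph{position} $(a,b)$ if the remaining vertices of the two cycles are $p_0,\dots,p_a$ and $q_b,\dots,q_m=q_0$, and moreover $(a,b)\in I$ and $(a+1,b+1)\notin I$. We are now in position $(m-2,1)$. There are three cases.

\emph{Case 1: $(a,b+1)\in I$.} We shed $q_b$. Row $b+1$ ends at $a$, and none of the remaining columns ends at $b$. So for $b\ge2$ the link is $q_{b+1}Z$, where
\[
Z=Wp_a\cup Wp_0\cup\bigcup_{w}\{(W-w)p_{c-1}p_c:\ c\le a,\ (c,b+1)\notin I_w\}.
\]
By Observation~\ref{obs:path}, applied to the path $p_a\dots p_0$, the complex $Z$ is VD. The set $Wp_aq_{b+1}$ lies in a row facet of row $b+2$ if $(a,b+2)\in I$, and in a column facet of column $a$ otherwise. The same holds for $Wp_0q_{b+1}$, using column $1$. For a set $(W-w)p_{c-1}p_cq_{b+1}$ of the link we have $(c,b+2)\notin I_w$. This set thus lies in a cell facet if $(c,b+2)\in I$, and in a column facet otherwise. Hence $q_b$ is covered.

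For $b=1$, every region has the same remaining cells in rows $1$ and $2$, so the link is the suspension $q_2Z\cup q_0Z$. The part $q_2Z$ is covered as before, and $q_0Z$ is covered by the column facets $Wp_{c-1}p_cq_0$. In both situations we reach position $(a,b+1)$. Note that the walk starts with this case, so $b\ge2$ from now on.

\emph{Case 2: $(a,b+1)\notin I$ and $a\ge2$.} We shed $p_a$. Column $a$ ends at $b$, and none of the remaining rows ends at $a$. So the link is $p_{a-1}Z'$, where
\[
Z'=Wq_b\cup Wq_m\cup\bigcup_{w}\{(W-w)q_{c-1}q_c:\ c>b,\ (a,c)\in I_w\}.
\]
Again $Z'$ is VD by Observation~\ref{obs:path}. The set $Wp_{a-1}q_m$ lies in a column facet of column $a-1$. The set $Wp_{a-1}q_b$ lies in a row facet of row $b+1$ if $(a-1,b+1)\in I$, and in a column facet of column $a-1$ otherwise. For a set $(W-w)p_{a-1}q_{c-1}q_c$ of the link we have $(a-1,c)\in I_w$. This set thus lies in a row facet if $(a-1,c)\in I$, and in a cell facet otherwise. Hence $p_a$ is covered, and we reach position $(a-1,b)$.

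\emph{Case 3: $(a,b+1)\notin I$ and $a=1$.} The remaining complex is $p_0p_1Z'$, which is VD.
\end{proof}

\begin{lemma}\label{lem:four}
The join of four copies of $C$ has $2^{\Omega(m^3)}$ admissible regions, and all of them are good.
\end{lemma}
\begin{proof}
The cells of $\{3,\dots,m-2\}^4$ with coordinate sum $2m$ form an antichain of size $\Omega(m^3)$. Take the down-set generated by any subset of it, and add $[m]^2\times[m-2]\times[2]$. The result is admissible, and different subsets give different regions.

Let $I\subseteq[m]^4$ be admissible. In $\Omega(I;U,B)$, each $I_w$ is empty or the whole grid, so the first case of Lemma~\ref{lem:sweep} applies. It reduces the problem to complexes over $[m]^3$ in which each $I_w$ is the whole grid or is contained in the main region. The second case reduces these to complexes over $[m]^2$ that satisfy the hypotheses of Lemma~\ref{lem:plane}. So $\Omega(I;U,B)$ is VD.

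Finally, $I$ itself equals $Y(\emptyset,(I_w))$ with $W=\{w\}$ and $I_w=I$. By the first case of Lemma~\ref{lem:sweep}, it is VD if its slices are. Applying this twice leaves admissible regions of $[m]^2$. In such a region we can shed $p_{m-2},\dots,p_2$: each link is a cone over a path, each column is covered by the preceding one, and the join of an edge with a path remains.
\end{proof}

\subsection{Completing the count}

Start from the two good regions of $\{\emptyset\}$, and apply Lemma~\ref{lem:ears} a total of $r\ge1$ times. Each application raises the number of regions to the power $m$, so we obtain $2^{m^r}$ good regions in a sphere of dimension $3r-1$. Starting instead from Lemma~\ref{lem:four}, with $r\ge0$ applications, we obtain $2^{\Omega(m^{r+3})}$ good regions in a sphere of dimension $3r+7$. In both cases the sphere has $O(m)$ vertices.

Each of these regions $I$ is nonempty, proper and VD, and hence is a ball. Its boundary $\partial I=\Omega(I;\emptyset,\emptyset)$ is therefore a VD sphere, and it determines $I$ up to complementation. This gives $2^{\Omega(m^{\lfloor d/3\rfloor+1})}$ VD spheres of dimension $d$ for $d=3r-2$ and for $d=3r+6$. Suspending the first family gives the same bound for $d=3r-1$. These three cases include every $d\ge4$.

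Choose $m=\Theta(n)$ so that at most $n$ vertices are used. At least a $2^{-n}$ fraction of the spheres share the same vertex set, which we rename to an initial segment of $[n]$. We add each missing vertex by a stellar subdivision of a facet. This preserves vertex decomposability and can be undone, so the spheres stay distinct. Together with Theorems~\ref{thm:upper3}, \ref{thm:lower3} and~\ref{thm:upper}, and the bound for shellable spheres~\cite{BZ,Yang}, this proves our main result.

\begin{theorem}
The number of vertex decomposable $3$-spheres on $[n]$ is $2^{\Theta(n^{3/2})}$. For every fixed $d\ge4$,
\[
2^{\Omega(n^{\lfloor d/3\rfloor+1})}\le V(d,n)\le2^{O(n^{\lfloor d/3\rfloor+1}\log n)} .
\]
Moreover, $V(4,n)=2^{\Theta(n^2)}$ and $V(6,n)=2^{\Theta(n^3)}$.
\end{theorem}

\end{document}
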